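\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem*{example}{Example}

\numberwithin{equation}{section}

\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\longc}{,\dotsc,}
\newcommand{\longp}{+\dotsb+}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\sr}[1][\rho]{{\mathbf s}_{#1}^+}
\newcommand{\tr}[1][\rho]{{\mathbf t}_{#1}^+}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\baselineskip=16pt

\title[Iterated addition in binary spaces]
  {Iterated addition in binary spaces: \\ a sharp form of Kneser's theorem}
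\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a subset of $\Z_2^r$ whose $h$-fold sumset $hA$ is aperiodic.
Kneser's theorem gives $|hA|\ge h|A|-h+1$. We prove that in fact
  $$ |hA|\ge 2^{h-1}(|A|-h+2)-1, $$
and that this is best possible for every $h$.

As a consequence we determine, for all groups of exponent $2$ and all $\rho$,
an invariant studied by Klopsch and Lev: if $2\le\rho\le r$, then the largest
aperiodic subset of $\Z_2^r$ which is maximal subject to having diameter at
least $\rho$ has exactly $2^{r-\rho+2}+\rho-3$ elements. The case $\rho=4$ is
the theorem of Davydov and Tombak on complete caps and quasi-perfect codes,
which is thus extended to every covering radius and to every odd girth.

The proof replaces the group by a purely inseparable field extension, where
one can divide out by a generic element of the set.
\end{abstract}

\maketitle


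\section{Introduction}\label{s:intro}

Let $G$ be a finite abelian group. For a non-empty subset $A\seq G$ and a
positive integer $h$ put
  $$ hA:=\{a_1\longp a_h\colon a_1\longc a_h\in A\}. $$
The subgroup $\pi(A):=\{g\in G\colon A+g=A\}$ is the \emph{period} of $A$, and
$A$ is \emph{aperiodic} if this subgroup is trivial. The \emph{diameter}
$\diam_A^+(G)$ is the least $h$ with $h(A\cup\{0\})=G$, or $\infty$ if there
is none.

Klopsch and Lev \cite{b:kl03,b:kl09} asked how large a set can be if it
generates $G$ slowly. Following \cite{b:kl09}, call $A$
\emph{$\rho$-maximal} if $\diam_A^+(G)\ge\rho$ and no set properly containing
$A$ has this property. Write $\sr(G)$ for the largest size of a $\rho$-maximal
generating set, and $\tr(G)$ for the largest size of an \emph{aperiodic}
$\rho$-maximal generating set. Periodic $\rho$-maximal sets are pre-images of
aperiodic ones in quotients of $G$. Thus $\tr(G)$ is the size beyond which
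every slowly generating set is accounted for by a smaller group, and the
values of $\tr$ on the quotients of $G$ determine $\sr(G)$.

The general upper bound for $\tr(G)$ in \cite[Proposition~2.8]{b:kl09} is about
$|G|/(\rho-1)$. It comes from Kneser's theorem \cite{b:kn1,b:kn2}, according
to which
\begin{equation}\label{e:kneser}
  |hA|\ge h|A|-h+1 \quad\text{whenever $hA$ is aperiodic.}
\end{equation}
Both estimates are sharp for cyclic groups. This paper deals with the groups
$\Z_2^r$, from which the subject originates, and answers two questions.
\begin{itemize}
\item[\textbf{Q1.}] What is the correct form of \eqref{e:kneser} in $\Z_2^r$?
\item[\textbf{Q2.}] What is the value of $\tr(\Z_2^r)$?
\end{itemize}

The interest in these groups comes from coding theory and finite geometry. If
the non-zero elements of a generating set $A\seq\Z_2^r$ are the columns of a
check matrix, then $\diam_A^+(\Z_2^r)$ is the covering radius of the resulting
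code. The problem of finding $\sr(\Z_2^r)$ was raised by Z\'emor \cite{b:z} and
solved by Lev \cite{b:l03}: one has
\begin{equation}\label{e:lev}
  \sr(\Z_2^r)=(\rho+1)\,2^{r-\rho}, \qquad 3\le\rho\le r.
\end{equation}
Geelen \cite{b:ge} proved a counterpart for binary matroids without short odd
circuits, and Even-Zohar \cite{b:ez} found sharp bounds for sums of generating
sets. The invariant $\tr(\Z_2^r)$ lies deeper. It is easy to find for
$\rho\le3$ and for $\rho=r$; see \cite[Theorem~2.4]{b:kl09}. For $\rho=4$ it is
given by a theorem of Davydov and Tombak \cite{b:dt} (see also \cite{b:bw}):
\begin{equation}\label{e:dt}
  \tr[4](\Z_2^r)=2^{r-2}+1, \qquad r\ge 4.
\end{equation}
This formula is the basis of the structure theory of large complete caps in
binary projective spaces, and of long quasi-perfect codes of distance $4$.

To our knowledge, no analogue of \eqref{e:dt} has been established for any
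fixed $\rho\ge5$. The closest later results go in other directions. Lev
\cite{b:l16} determined $\tr[4](\Z_5^r)$, and Grynkiewicz \cite{b:gr}
described, in arbitrary abelian groups, the sets for which $|hA|$ is smaller
than about $(h+1)|A|$.

We answer Q1 for every $h$ and Q2 for every $\rho$. Neither \eqref{e:lev} nor
\eqref{e:dt} is used, and both follow from our results. The method is specific
to exponent $2$; for other groups the corresponding questions remain open.


\section{Summary of Results}\label{s:summary}

In this section $G=\Z_2^r$ with $r\ge1$.

\subsection{Iterated Sumsets}

Our main result replaces the factor $h$ in Kneser's bound by $2^{h-1}$.

\begin{theorem}\label{t:sumset}
Let $A\seq G$ be non-empty, let $h\ge1$, and put $H:=\pi(hA)$. Then
  $$ |hA|\ge 2^{h-1}\big(|A+H|-(h-2)|H|\big)-|H|. $$
In particular, if $hA$ is aperiodic, then
  $$ |hA|\ge 2^{h-1}(|A|-h+2)-1. $$
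For every $h$ and every subgroup $H$ of index at least $2^{h+1}$, equality
holds for some generating set $A$ with $\pi(hA)=H$.
\end{theorem}

Kneser's theorem forces $hA$ to be a union of cosets of a subgroup of bounded
index once $A$ has a fixed density greater than $1/h$. The true threshold is
exponentially smaller.

\begin{corollary}\label{c:density}
Let $h\ge3$. If $A\seq G$ has density $\alpha:=|A|/|G|>2^{1-h}$, then
  $$ [G:\pi(hA)]\le\frac{h-2}{\alpha-2^{1-h}}. $$
On the other hand, for every $r>h$ there is a set of density greater than
$2^{1-h}$ whose $h$-fold sumset is aperiodic.
\end{corollary}

\subsection{Sets of Large Diameter}

The next theorem answers Q2.

\begin{theorem}\label{t:t}
For all integers $2\le\rho\le r$ we have
  $$ \tr(\Z_2^r)=2^{r-\rho+2}+\rho-3. $$
\end{theorem}

For large $r$ this is smaller than \eqref{e:lev} by a factor of about
$(\rho+1)/4$. Throughout the range between the two values, the size of a
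$\rho$-maximal set determines the order of its period to within a factor of
$\rho-3$.

\begin{theorem}\label{t:sizes}
Let $4\le\rho\le r$, and let $A$ be a $\rho$-maximal generating set for $G$
with $|A|>2^{r-\rho+2}$. Write $|\pi(A)|=2^s$. Then $0\le s\le r-\rho$, and
  $$ |A|=2^{r-\rho+2}+c\,2^s $$
for an integer $c$ with $1\le c\le\rho-3$. The value $c=\rho-3$ occurs for
every $s$ in this range.
\end{theorem}

Thus, for fixed $\rho\ge4$ and $\eps>0$, all $\rho$-maximal generating sets of
density at least $2^{2-\rho}+\eps$, in all dimensions, are pre-images of
finitely many sets, lying in groups of order at most $(\rho-3)/\eps$. In the
language of codes, they arise from a finite list by repeated doubling. For
$\rho=4$, Theorem~\ref{t:sizes} gives the sizes $2^{r-2}+2^s$ found in
\cite{b:dt}.

For odd $h$, the condition $0\notin hS$ says that the binary matroid
represented by $S\seq G$ has no odd circuit of length at most $h$. For $h=3$ it
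says that $S$ is a cap, or equivalently a sum-free set.

\begin{corollary}\label{c:girth}
Let $h\ge3$ be odd, and let $S\seq G$ be maximal subject to $0\notin hS$. Then
  $$ |S|\le 2^{r-h+1}+(h-2)\,|\pi(S)|. $$
For every $r>h$, equality holds for some aperiodic $S$.
\end{corollary}

\subsection{Powers of Subspaces}

All of the above is deduced from a theorem about fields. Call a field extension
$L/F$ \emph{binary} if it is finite, of characteristic $2$, and $x^2\in F$ for
every $x\in L$. For $F$-subspaces $U,V\seq L$, let $UV$ be the span of the
products $uv$ with $u\in U$ and $v\in V$, and define $V^h$ accordingly. The
\emph{stabilizer}
  $$ \St(V):=\{x\in L\colon xV\seq V\} $$
of a non-zero subspace $V$ is a field between $F$ and $L$.

\begin{theorem}\label{t:field}
Let $L/F$ be a binary extension, let $V\seq L$ be a non-zero $F$-subspace, and
let $h\ge1$. If $\St(V^h)=F$, then
  $$ \dim_F V^h\ge 2^{h-1}(\dim_F V-h+2)-1. $$
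\end{theorem}

Here is the reason for leaving the group. Suppose that $0,a\in A$ with
$a\ne0$. Then $hA$ contains the full pre-image of $(h-1)\overline A$, where
$\overline A$ is the image of $A$ in $G/\{0,a\}$. One would like to gain a
factor of $2$ in this way and use induction on $h$. However, $\overline A$ may
be much smaller than $A$, and $(h-1)\overline A$ may be periodic. For
subspaces, passing to the quotient corresponds to replacing $F$ by $F(t)$ with
$t\in V$. We show that, if $V$ is first enlarged as far as possible and $t$ is
then taken \emph{generic}, neither difficulty arises as long as $h\ge3$.

Several ingredients have earlier sources. The passage from sumsets to products
of subspaces, and the linear $e$-transform, are due to Hou, Leung and Xiang
\cite{b:hlx}. Saturated subspaces are used by Bachoc, Serra and Z\'emor
\cite{b:bsz}, following Balandraud. The induction is modelled on the classical
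use of generic hyperplane sections and Bertini's theorem to bound the degree of
a variety. Differentiation with respect to generic coefficients in
characteristic $2$ appears, in a different problem, in the work of Papadakis and
Petrotou \cite{b:pp}. We also use Harrison's observation \cite{b:h} that the
centre of a non-degenerate trilinear form is commutative, and the non-exactness
of $x\,dx$ which underlies the Cartier operator \cite{b:c}.

\subsection{Organization and Notation}

Section~\ref{s:tools} contains preliminaries, including the only non-elementary
result that we quote without proof. In Section~\ref{s:rigid} we prove a
rigidity statement, from which Theorem~\ref{t:field} is derived in
Section~\ref{s:generic}. The results on groups are proved in
Section~\ref{s:groups}. The Appendix concerns groups of larger exponent.

From now on all fields have characteristic $2$, and we disregard signs. Note
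that $V^2$ always denotes the product space $VV$. We use freely that
$\St(U)\seq\St(UV)$, and that $V^i\seq V^{i+1}$ if $1\in V$.


\section{Preliminaries on Field Extensions}\label{s:tools}

The following analogue of Kneser's theorem was proved in \cite{b:hlx} for
separable extensions. We need the general case, and only for $U=V$.

\begin{theorem}[Bachoc, Serra and Z\'emor {\cite[Theorem~3]{b:bsz}}]
\label{t:bsz}
Let $L/F$ be any field extension, and let $U,V\seq L$ be non-zero
finite-dimensional $F$-subspaces. If $\St(UV)=F$, then
  $$ \dim_F UV\ge\dim_F U+\dim_F V-1. $$
\end{theorem}

Let $L/F$ be binary. We say that an extension $F^*/F$ is \emph{admissible} if
$L^*:=L\otimes_F F^*$ is a field; then $L^*/F^*$ is again binary. Since $L/F$
is purely inseparable, all purely transcendental extensions and all separable
algebraic extensions are admissible. So is $F(\sqrt c)$, if $c\in F$ is not a
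square in $L$. The operation $U\mapsto U\otimes_F F^*$ preserves dimensions and
products. It also commutes with forming the spaces
  $$ (U:V):=\{x\in L\colon xV\seq U\}, $$
because $(U:V)$ is the kernel of a linear map $L\to\Hom_F(V,L/U)$. In
particular, it commutes with forming stabilizers.

If $K/F$ is binary and $x_1\longc x_n$ is a minimal set of field generators,
then each generator doubles the degree. Hence
\begin{equation}\label{e:basis}
  K\cong F[X_1\longc X_n]/(X_1^2+x_1^2\longc X_n^2+x_n^2),
\end{equation}
and the square-free monomials in $x_1\longc x_n$ form a basis of $K$ over $F$.

\begin{lemma}\label{l:cartier}
Let $K/F$ be binary, let $P$ be a vector space over $K$, and let
$\sigma\colon K\to P$ be an $F$-linear derivation. If $x\,\sigma(x)\in\sigma(K)$
for every $x\in K$, then $\sigma=0$.
\end{lemma}

\begin{proof}
Choose $x_1\longc x_n$ as in \eqref{e:basis}; we may assume that $n\ge1$. The
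partial derivatives $\partial_j=\partial/\partial x_j$ are well defined on $K$.
Consider the exterior algebra over $K$ on symbols $dx_1\longc dx_n$, with its
usual differential $d$. Let $\varphi$ be the $K$-linear map on $1$-forms with
$\varphi(dx_i)=\sigma(x_i)$, so that $\sigma(f)=\varphi(df)$ for all $f\in K$.

By assumption there are $f_i\in K$ such that the forms
$\omega_i:=x_i\,dx_i+df_i$ lie in the kernel of $\varphi$. Each form
$x_i\,dx_i$ is closed, and the product of a closed form and an exact form is
exact. Consequently,
  $$ \omega_1\wedge\dots\wedge\omega_n
       =\Big(x_1\cdots x_n+\sum_{j=1}^n\partial_j g_j\Big)\,
                                        dx_1\wedge\dots\wedge dx_n $$
for some $g_j\in K$. The basis monomial $x_1\cdots x_n$ does not occur in any
$\partial_j g_j$, so this product is non-zero. Therefore
$\omega_1\longc\omega_n$ span all $1$-forms over $K$, and $\varphi=0$.
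\end{proof}


\section{A Rigidity Property}\label{s:rigid}

Let $L/F$ be binary, and let $W\seq L$ be an $F$-subspace with $1\in W$. Put
$Y:=W/F$. Multiplication in $L$ induces symmetric multilinear maps
  $$ B\colon Y\times Y\to L/W \quad\text{and}\quad
     T\colon Y\times Y\times Y\to L/W^2. $$
Since squares lie in $F$, we have $B(y,y)=0$ for all $y\in Y$. This section is
devoted to the following statement.

\begin{proposition}\label{p:rigid}
Suppose that $\St(W^2)=F$. If $z$ is an $F$-linear endomorphism of $Y$ such
that $B(y,zy)=0$ for all $y\in Y$, then $z$ is multiplication by an element of
$F$.
\end{proposition}

For the rest of the section we assume that $\St(W^2)=F$. Equivalently,
\begin{equation}\label{e:nondeg}
  T(y,Y,Y)=0 \quad\text{only if}\quad y=0.
\end{equation}
Let $\cZ$ be the $F$-space of all endomorphisms $z$ of $Y$ with $B(y,zy)=0$ for
all $y$. It contains the scalars. Polarizing, we find that every $z\in\cZ$
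satisfies
\begin{equation}\label{e:adjoint}
  B(za,b)=B(a,zb), \qquad T(za,b,c)=T(a,zb,c)=T(a,b,zc)
\end{equation}
for all $a,b,c\in Y$.

\begin{lemma}\label{l:commute}
Any two elements of $\cZ$ commute. If $z\in\cZ$, then $F[z]\seq\cZ$.
\end{lemma}

\begin{proof}
For $z,z'\in\cZ$, both $T(zz'a,b,c)$ and $T(z'za,b,c)$ are equal to
$T(a,zb,z'c)$. So $zz'=z'z$ by \eqref{e:nondeg}. By \eqref{e:adjoint} we also
have $B(y,z^{2i}y)=B(z^iy,z^iy)=0$ and $B(y,z^{2i+1}y)=B(z^iy,z(z^iy))=0$.
\end{proof}

\begin{lemma}\label{l:idem}
The only idempotents in $\cZ$ are $0$ and $1$.
\end{lemma}

\begin{proof}
Suppose that $z\in\cZ$ is another idempotent. Let $U_1,U_2\seq W$ be the
pre-images of its image and its kernel. Then $U_1+U_2=W$ and $U_1\cap U_2=F$,
and neither space equals $F$. By \eqref{e:adjoint} we have $U_1U_2\seq W$.

We first show that
\begin{equation}\label{e:meet}
  U_1^2\cap U_2=F.
\end{equation}
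If $b$ lies in this intersection, then $bU_2^2\seq(U_1U_2)^2\seq W^2$ and
$bU_1W\seq W^2$. Since $W^2=U_2^2+U_1W$, it follows that $b\in\St(W^2)=F$.

For $u\in U_1$ define an endomorphism $\mu_u$ of $U_2/F$ by the congruence
$ub\equiv\mu_u b\pmod{U_1}$, for $b\in U_2$. For $u,u'\in U_1$ we then have
  $$ u'ub\equiv\mu_{u'}\mu_u b\pmod{U_1^2}. $$
By \eqref{e:meet}, the maps $\mu_u$ commute with each other, and $\mu_u^2$ is
the scalar $u^2\in F$. Choose inside $U_1$ a minimal set of generators of the
field $F(U_1)$. By \eqref{e:basis}, the corresponding maps $\mu_u$ make $U_2/F$
a non-zero vector space over $F(U_1)$. Hence
  $$ \dim_F U_2>\dim_F U_2/F\ge[F(U_1):F]\ge\dim_F U_1. $$
By symmetry also $\dim_F U_1>\dim_F U_2$, a contradiction.
\end{proof}

Now consider an element $z\in\cZ$ whose square is a scalar $c\in F$. Lift it to
a linear map $W\to W$ which sends $1$ to $0$, and denote the lift by $z$ again.
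Then $w\cdot zw\in W$ and $z^2w=cw+\ell(w)$ for all $w\in W$, where
$\ell\colon W\to F$ is linear. For $w,v\in W$ define
\begin{align*}
  [w,v]  &:= w\cdot zv+v\cdot zw, \\
  J(w,v) &:= zw\cdot zv+c\,wv+z[w,v].
\end{align*}
Here $[w,v]\in W$ by \eqref{e:adjoint}, so that $z[w,v]$ is defined. Expanding
$[w,zv]$ gives $J(w,v)=[w,zv]+\ell(v)w+z[w,v]$, whence $J(w,v)\in W$. The map
$J$ is symmetric and bilinear, and both $J(1,v)=\ell(v)$ and
$J(w,w)=(zw)^2+cw^2$ lie in $F$. We therefore obtain endomorphisms
$J_a:=J(a,\cdot)$ of $Y$, for $a\in Y$, such that
\begin{equation}\label{e:alt}
  J_ab=J_ba \quad\text{and}\quad J_aa=0.
\end{equation}

\begin{lemma}\label{l:J}
Let $a,b\in Y$. Then $J_a\in\cZ$ and $J_a^2=0$. If $B(a,b)=0$, then $J_ab=0$.
\end{lemma}

\begin{proof}
For $w,v\in W$ we have
\begin{align*}
  [w,[w,v]] &= w\cdot z[w,v]+w\cdot zv\cdot zw+(zw)^2v \\
            &= w\,J(w,v)+\big(cw^2+(zw)^2\big)v.
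\end{align*}
Thus $w\,J(w,v)\in W$, which means that $J_a\in\cZ$ for all $a$. By
Lemma~\ref{l:commute} and \eqref{e:alt},
  $$ J_a^2b=J_aJ_ba=J_bJ_aa=0. $$
Finally, for $y,y'\in Y$, equations \eqref{e:adjoint} and \eqref{e:alt} give
  $$ T(J_ab,y,y')=T(b,J_ay,y')=T(b,J_ya,y')=T(b,a,J_yy'). $$
The last expression vanishes if $B(a,b)=0$, and then $J_ab=0$ by
\eqref{e:nondeg}.
\end{proof}

\begin{lemma}\label{l:minrank}
Suppose that $z$ has the smallest rank among the non-zero elements of $\cZ$
with square zero. Then $J(W,W)\seq F$.
\end{lemma}

\begin{proof}
Here $c=0$. For $v\in W$ we write $J_v$ in place of $J_{v+F}$. Put
$N:=\{n\in W\colon zn\in F\}$, so that $N/F$ is the kernel of $z$ on $Y$. Fix
$n\in N$. For $w\in W$ we have $n\cdot zw=[w,n]+(zn)w\in W$, and applying $z$
gives
\begin{equation}\label{e:Jn}
  z(n\cdot zw)=J(w,n).
\end{equation}
If $w\in N$, then $n\cdot zw\in Fn\seq N$. Hence $J_n$ vanishes on $N/F$.

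Suppose that $J_n\ne0$. By Lemma~\ref{l:J} and the choice of $z$, the kernel of
$J_n$ is then exactly $N/F$. For any $w\in W$, the product of $n$ and
$n\cdot zw$ is $n^2\,zw\in W$. So Lemma~\ref{l:J} shows that $J_n$ annihilates
the class of $n\cdot zw$; that is, $n\cdot zw\in N$. Now \eqref{e:Jn} gives
$J_n=0$, a contradiction.

Thus $J_n=0$ for all $n\in N$. If $v\in W\stm N$, then by \eqref{e:alt} the
kernel of $J_v$ contains both $N/F$ and the class of $v$. Hence $J_v$ has
smaller rank than $z$, and so $J_v=0$ as well.
\end{proof}

\begin{lemma}\label{l:scalar}
Suppose that $c=\gamma^2$ with $\gamma\in L$, and that $J(W,W)\seq F$. Then $z$
acts on $Y$ as a scalar.
\end{lemma}

\begin{proof}
Assume the contrary; in particular, $\dim_F W\ge3$. Define an $F$-linear map
$\theta\colon W\to L$ by $\theta w:=zw+\gamma w$. Direct expansion gives
\begin{equation}\label{e:theta}
  [w,v]=w\cdot\theta v+v\cdot\theta w, \qquad
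  \theta w\cdot\theta v=\theta[w,v]+J(w,v).
\end{equation}
By the second identity, $K:=F+\theta(W)$ is closed under multiplication, and so
it is a field. It contains $\gamma=\theta1$. Moreover $K\ne F$, since otherwise
$\gamma\in F$ and $z$ would act on $Y$ as $\gamma$. We show that $K$ stabilizes
$W^2$, which is a contradiction.

Put $N:=\{n\in W\colon\theta n\in F\}$. For $n\in N$ and $w\in W$, the
identities \eqref{e:theta} yield
  $$ n\cdot\theta w=[w,n]+(\theta n)w\in W \quad\text{and}\quad
     \theta(n\cdot\theta w)=J(w,n)\in F. $$
Thus $KN\seq N$, and $P:=L/(N+K)$ is a vector space over $K$. Define
$\sigma\colon K\to P$ by
  $$ \sigma(\theta w+a):=w+(N+K), \qquad w\in W,\ a\in F. $$
This map is well defined and $F$-linear, and its image is $(W+K)/(N+K)$. If
$x=\theta w+a$ and $x'=\theta v+a'$, then by \eqref{e:theta}
  $$ xx'\in\theta\big([w,v]+a'w+av\big)+F \quad\text{and}\quad
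     [w,v]+a'w+av=x'w+xv. $$
So $\sigma$ is a derivation. Furthermore,
  $$ xw=w\cdot zw+aw+\gamma w^2\in W+K, $$
whence $x\,\sigma(x)\in\sigma(K)$. Lemma~\ref{l:cartier} now gives $\sigma=0$;
that is, $W\seq N+K$. We may therefore write $W=N+U$, where $U:=W\cap K$
contains $1$.

If $N$ has a non-zero element $n$, then $U^2\seq K=n\cdot nK\seq N^2$ and
$NU=N$. Hence $W^2=N^2+N$, which is stabilized by $K$.

If $N=0$, then $W\seq K$, and $\theta$ induces an isomorphism $W\to K/F$. So
$\dim_F W=[K:F]-1$, which exceeds $\frac12[K:F]$ because $\dim_F W\ge3$. For
every non-zero $x\in K$ we can therefore find non-zero $w,w'\in W$ with
$xw=w'$, and then $x=ww'/w^2\in W^2$. Thus $W^2=K$, which again is stabilized
by $K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rigid}]
Suppose that $\cZ$ contains a non-scalar element $z_0$. A quadratic map
vanishes if and only if it vanishes on a basis and its polarization is zero.
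Hence $z_0$ remains a non-scalar element of $\cZ$ after any admissible
extension of $F$. We may thus assume that $F$ is separably closed.

By Lemmas~\ref{l:commute} and~\ref{l:idem}, the finite-dimensional commutative
algebra $F[z_0]\seq\cZ$ is local. If it is not a field, then it has a non-zero
element with square zero. If it is a field, then it is a non-trivial purely
inseparable extension of $F$. In both cases we obtain a non-scalar $z\in\cZ$
with $z^2=c\in F$. Adjoining $\sqrt c$ to $F$ if $c$ is not a square in $L$, we
may assume that $c=\gamma^2$ with $\gamma\in L$. From here on the fields remain
fixed.

If $\cZ$ has no non-zero element with square zero, then $J(W,W)\seq F$ by
Lemma~\ref{l:J}. Otherwise, replace $z$ by such an element of smallest rank,
with $c=\gamma=0$; then $J(W,W)\seq F$ by Lemma~\ref{l:minrank}. In either case
Lemma~\ref{l:scalar} shows that $z$ is a scalar, a contradiction.
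\end{proof}


\section{Generic elements: proof of Theorem~\ref{t:field}}\label{s:generic}

We begin by enlarging $V$ without changing $V^h$.

\begin{lemma}\label{l:saturate}
Let $L/F$ be binary, let $V\seq L$ be a subspace containing $1$, and let
$h\ge2$. Then there is a subspace $U\supseteq V$ with $U^h=V^h$ and
$U=(U^h:U^{h-1})$.
\end{lemma}

\begin{proof}
Take $U\supseteq V$ maximal subject to $U^h=V^h$, and let $y\in(U^h:U^{h-1})$.
Every power of $y$ lies in $F\cup Fy$. Hence
  $$ (U+Fy)^h=\sum_{i=0}^h y^iU^{h-i}\seq U^h+yU^{h-1}=U^h, $$
and $y\in U$ by maximality.
\end{proof}

Suppose that $V$ has a basis $v_1=1,v_2\longc v_n$, where $n\ge2$. By
\emph{adjoining a generic element} of $V$ we mean the following. We extend
scalars to the rational function field $F(\lam_1\longc\lam_n)$, keep the
letters $F$, $L$ and $V$ for the extended objects, and put
  $$ t:=\lam_1v_1\longp\lam_nv_n\in V. $$
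Since $t\notin F$, the field $F(t)=F+Ft$ has degree $2$ over $F$.

\begin{proposition}\label{p:generic}
Let $L/F$ be binary, and let $h\ge3$. Let $V\seq L$ be a subspace of dimension
at least $2$ such that
  $$ 1\in V, \qquad \St(V^h)=F, \qquad V=(V^h:V^{h-1}). $$
Adjoin a generic element $t$ of $V$, and put $W:=F(t)V=V+tV$. Then
  $$ \dim_{F(t)}W=\dim_F V-1 \quad\text{and}\quad \St(W^{h-1})=F(t). $$
\end{proposition}

\begin{proof}
The hypotheses are preserved by the extension of scalars. Put
  $$ M:=V\cap tV=\{m\in V\colon tm\in V\}. $$
Clearly $F(t)\seq M$, and the main point is to prove equality.

\smallskip\noindent
\emph{Step 1: differentiation.} For $m\in M$ define an $F$-linear map
$z_m\colon V\to V$ by
  $$ z_m\Big(\sum_i c_iv_i\Big):=\sum_i c_i\,\frac{\partial m}{\partial\lam_i},
                                               \qquad c_1\longc c_n\in F. $$
We claim that for all $v\in V$,
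\begin{equation}\label{e:taylor}
  mv+t\cdot z_mv\in V \quad\text{and}\quad v\cdot z_mv\in W.
\end{equation}
Write $v=\sum c_iv_i$. Let $\tau\colon L\to L[\eps]/(\eps^3)$ be the ring
homomorphism which fixes the original, unextended field $L$ and sends $\lam_i$
to $\lam_i+\eps c_i$. It is well defined, since non-zero polynomials in the
$\lam_i$ are sent to units. It maps $F$ into $F+\eps F+\eps^2F$ and fixes each
$v_i$, so it maps $V$ into $V+\eps V+\eps^2V$. Now
  $$ \tau(t)=t+\eps v \quad\text{and}\quad
     \tau(m)=m+\eps\,z_mv+\eps^2m' $$
with some $m'\in V$. Since $tm\in V$, the coefficients of $\eps$ and $\eps^2$
in $\tau(t)\tau(m)$ lie in $V$. These coefficients are $mv+t\cdot z_mv$ and
$v\cdot z_mv+tm'$, and \eqref{e:taylor} follows.

\smallskip\noindent
\emph{Step 2: $M$ is a field.} By \eqref{e:taylor} we have $MV\seq W$, and so
$M\seq\St(W)$. Conversely, let $y\in\St(W^{h-1})$. Then both $yV^{h-1}$ and
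$tyV^{h-1}$ lie in
\begin{equation}\label{e:inside}
  W^{h-1}=V^{h-1}+tV^{h-1}\seq V^h.
\end{equation}
Hence $y$ and $ty$ lie in $(V^h:V^{h-1})=V$; that is, $y\in M$. As $h\ge3$, we
conclude that
\begin{equation}\label{e:stab}
  M=\St(W)=\St(W^2)=\St(W^{h-1}).
\end{equation}
In particular, $M$ is a field, $L/M$ is binary, and $W$ is an $M$-subspace
containing $1$. Let $B\colon W/M\times W/M\to L/W$ be the $M$-bilinear map
induced by multiplication.

\smallskip\noindent
\emph{Step 3: $z_m$ induces a scalar.} Fix $m\in M$. If $v\in M$, then
$mv\in M\seq V$, so \eqref{e:taylor} gives $t\cdot z_mv\in V$, and thus
$z_mv\in M$. Therefore $z_m$ induces an endomorphism of $V/M$. Since
  $$ W/M=(V/M)\oplus t(V/M), $$
this endomorphism extends to an $F(t)$-linear endomorphism $z$ of $W/M$. By
\eqref{e:taylor} we have $B(a,za)=0$ for all $a\in V/M$. If $y=a+tb$ with
$a,b\in V/M$, then by polarization
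  $$ B(y,zy)=B(a,za)+t^2B(b,zb)+t\big(B(a,zb)+B(b,za)\big)=0. $$
It follows that $B(zy,y')=B(y,zy')$ for all $y,y'\in W/M$. Hence, for $x\in M$,
  $$ B(z(xy),y')=B(xy,zy')=x\,B(y,zy')=B(x\cdot zy,y'). $$
The map $B$ is non-degenerate because $\St(W)=M$, and so $z$ is $M$-linear. In
view of \eqref{e:stab}, Proposition~\ref{p:rigid} applies to $W$ and the
extension $L/M$. It shows that $z$ is multiplication by some $c\in M$.

\smallskip\noindent
\emph{Step 4: conclusion.} For all $v\in V$ we now have
$cv\in z_mv+M\seq V$. Thus $c\in\St(V)\seq\St(V^h)=F$. Substituting into the
first relation of \eqref{e:taylor}, and using $tM=M$, we get $(m+ct)V\seq V$.
So $m+ct\in F$ as well, and $m\in F(t)$.

This proves that $M=F(t)$. Consequently $\dim_F W=2\dim_F V-2$, which is the
first assertion. The second follows from \eqref{e:stab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:field}]
We use induction on $h$, for all binary extensions simultaneously. The case
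$h=1$ is trivial, and the case $h=2$ is contained in Theorem~\ref{t:bsz}.

Let $h\ge3$. If $\dim_F V=1$, the asserted lower bound is negative, so suppose
that $\dim_F V\ge2$. Dividing $V$ by one of its non-zero elements, we may
assume that $1\in V$. By Lemma~\ref{l:saturate} we may also assume that
$V=(V^h:V^{h-1})$, as this leaves $V^h$ unchanged and does not decrease
$\dim_F V$.

Adjoin a generic element $t$, and let $W$ be as in
Proposition~\ref{p:generic}. The induction hypothesis, applied to $W$ and the
extension $L/F(t)$, gives
  $$ \dim_{F(t)}W^{h-1}\ge 2^{h-2}(\dim_F V-h+2)-1. $$
The inclusion \eqref{e:inside} is strict, since $t$ stabilizes $W^{h-1}$ but
not $V^h$. Therefore
  $$ \dim_F V^h\ge 2\dim_{F(t)}W^{h-1}+1\ge 2^{h-1}(\dim_F V-h+2)-1, $$
as required.
\end{proof}


\section{Binary spaces: proofs of Theorems~\ref{t:sumset}, \ref{t:t}
  and~\ref{t:sizes}, \\ and of the corollaries}\label{s:groups}

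Again let $G=\Z_2^r$. All the sharpness assertions come from one simple
construction, for which we claim no novelty.

\begin{lemma}\label{l:example}
Let $h\ge1$, and let $H\le G$ have index at least $2^{h+1}$. Then there is a
generating set $A$ for $G$, containing $0$, such that $A+H=A$,
  $$ |A|=2^{r-h+1}+(h-2)|H|, $$
and $G\stm hA$ is a single coset of $H$.
\end{lemma}

\begin{proof}
Write $G=K\oplus\langle e_1\rangle\oplus\dots\oplus\langle e_{h-1}\rangle$ with
$H\le K$ and $|K|=2^{r-h+1}$, so that $[K:H]\ge4$. Choose $y\in K\stm H$, and
put
  $$ A:=\big(K\stm(y+H)\big)\cup(e_1+H)\cup\dots\cup(e_{h-1}+H). $$
This set has the required size. Since $A$ contains more than half of $K$, every
element of $K$ is a sum of two elements of $A$. It follows that $A$ generates
$G$, and that $hA$ contains every element outside the coset
$y+e_1\longp e_{h-1}+H$. To write an element of that coset as a sum of $h$
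elements of $A$, one needs a summand from each of the $h-1$ cosets $e_i+H$. The
remaining summand would then lie in $y+H$, which is disjoint from $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sumset}]
Passing to $G/H$, we reduce the inequality to the case where $hA$ is aperiodic.
Consider the binary extension
  $$ L:=\FF_2(x_1\longc x_r), \qquad F:=\FF_2(x_1^2\longc x_r^2), $$
where the $x_i$ are indeterminates. For $g=(g_1\longc g_r)\in G$ with
$g_i\in\{0,1\}$, put $x^g:=x_1^{g_1}\cdots x_r^{g_r}$. These monomials form a
basis of $L$ over $F$, and $x^gx^{g'}$ is a non-zero $F$-multiple of
$x^{g+g'}$.

For non-empty $S\seq G$ let $V_S$ be the span of $\{x^g\colon g\in S\}$. Then
$\dim_F V_S=|S|$ and $(V_A)^h=V_{hA}$. An element $\sum c_gx^g$ stabilizes
$V_S$ if and only if $g+S\seq S$ whenever $c_g\ne0$. Thus
$\St(V_S)=V_{\pi(S)}$, and in particular $\St((V_A)^h)=F$. The inequality now
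follows from Theorem~\ref{t:field}.

For the set in Lemma~\ref{l:example} we have $\pi(hA)=H$, and both sides of the
inequality are equal to $2^r-|H|$.
\end{proof}

If $hA\ne G$, then $|hA|+|\pi(hA)|\le2^r$. Hence Theorem~\ref{t:sumset} gives
\begin{equation}\label{e:bound}
  |A|\le 2^{r-h+1}+(h-2)\,|\pi(hA)| \qquad\text{whenever } hA\ne G.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{c:density}]
The bound is trivial if $hA=G$, and otherwise it is a restatement of
\eqref{e:bound}. For the second assertion, apply Lemma~\ref{l:example} with
$H=\{0\}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:t} and~\ref{t:sizes}]
Put $h:=\rho-1$. Let $A$ be a $\rho$-maximal generating set, and let
$H:=\pi(hA)$. By maximality $0\in A$, and so $hA\ne G$. Since $h(A+H)=hA$,
maximality also gives $A+H=A$. As $\pi(A)\le\pi(hA)$ always holds, we obtain
$\pi(A)=H$; compare \cite[Lemma~5.1]{b:kl09}. Thus \eqref{e:bound} becomes
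\begin{equation}\label{e:maximal}
  |A|\le 2^{r-\rho+2}+(\rho-3)\,|\pi(A)|.
\end{equation}
This yields the upper bound in Theorem~\ref{t:t}.

The image of $A$ in $G/H$ contains a basis, and its $h$-fold sumset is not all
of $G/H$. Hence $G/H$ has rank at least $\rho$, and $|H|$ divides $2^{r-\rho}$.
Since $|H|$ also divides $|A|$, the difference $|A|-2^{r-\rho+2}$ is a multiple
of $|H|$. Together with \eqref{e:maximal}, this proves the first assertion of
Theorem~\ref{t:sizes}.

Now let $H$ be any subgroup of order at most $2^{r-\rho}$, taking $H=\{0\}$ in
the case of Theorem~\ref{t:t}. Let $A$ be the set from Lemma~\ref{l:example},
so that $\pi(A)=H$, and let $A'$ be a $\rho$-maximal set containing $A$. The
complement of $hA'$ is a non-empty subset of a coset of $H$, whence
$\pi(A')\le\pi(hA')\le H$. By \eqref{e:maximal} we have $|A'|\le|A|$. So $A$
itself is $\rho$-maximal, and both theorems follow.
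\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:girth}]
As above, maximality gives $\pi(S)=\pi(hS)$, and the inequality follows from
\eqref{e:bound}. For $r>h$, take $A$ from Lemma~\ref{l:example} with $H=\{0\}$,
say with $hA=G\stm\{g\}$. Since $h$ is odd, $h(A+g)=G\stm\{0\}$. Any set $S$
which contains $A+g$ and is maximal subject to $0\notin hS$ has this same
sumset. It is therefore aperiodic, and $|S|\ge|A|=2^{r-h+1}+h-2$.
\end{proof}


\appendix

\section{An Example: Groups of Larger Exponent}

The construction of Lemma~\ref{l:example} has an analogue in every homocyclic
group, and this suggests how Theorem~\ref{t:t} might extend.

\begin{example}
Let $m\ge2$ and $1\le k<r$, and suppose that $m^{r-k}\ge3$. Then
  $$ \tr[k(m-1)+2](\Z_m^r)\ge m^{r-k}+k-1. $$
\end{example}

\begin{proof}[Explanation]
Write
$\Z_m^r=K\oplus\langle e_1\rangle\oplus\dots\oplus\langle e_k\rangle$ with
$K\cong\Z_m^{r-k}$, choose a non-zero $y\in K$, and put
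$A:=(K\stm\{y\})\cup\{e_1\longc e_k\}$. For $g\in K$ and $0\le n_i<m$, the
least number of elements of $A$ with sum $g+\sum n_ie_i$ is $\sum n_i+2$ if
$g=y$, and at most $\sum n_i+1$ otherwise. Hence, for $h:=k(m-1)+1$, the sumset
$hA$ misses exactly one element. Every $(h+1)$-maximal set containing $A$ has
the same $h$-fold sumset, and so it is aperiodic.
\end{proof}

Equality holds in the Example for $k=1$, by \cite[Lemma~6.1]{b:kl09}, and for
$m=2$, by Theorem~\ref{t:t}. We expect it to hold whenever $m$ is prime, but we
have no proof. For an odd prime $m$, the passage to a purely inseparable
extension works as before. The first step that fails is
Lemma~\ref{l:saturate}, because an element added to $V$ can then contribute to
$V^h$ through its higher powers.


\end{document}
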